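\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Shv}{\on{Shv}}
\nc{\Whit}{\on{Whit}}
\nc{\Gr}{\on{Gr}}
\nc{\pt}{\mathrm{pt}}
\nc{\CHom}{\mathcal{H}om}
\nc{\BA}{\mathbb{A}}
\nc{\BG}{\mathbb{G}}
\nc{\fL}{\mathfrak{L}}
\nc{\CE}{\mathcal{E}}
\nc{\CF}{\mathcal{F}}
\nc{\CG}{\mathcal{G}}
\nc{\CL}{\mathcal{L}}
\nc{\CM}{\mathcal{M}}
\nc{\CP}{\mathcal{P}}
\nc{\CU}{\mathcal{U}}
\nc{\CV}{\mathcal{V}}
\nc{\CX}{\mathcal{X}}
\nc{\CY}{\mathcal{Y}}
\nc{\CZ}{\mathcal{Z}}
\nc{\uy}{{\underline{y}}}
\nc{\cla}{{\check\lambda}}

\begin{document}

\title[The Whittaker category via a Hecke correspondence]{The local-to-global equivalence for the Whittaker category via a Hecke correspondence}
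\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Two models for the Whittaker category}

\sssec{}

Let $G$ be a reductive group with maximal unipotent subgroup $N$, and let $x$ be a point of a complete curve $X$. For functions, strong approximation in $N$ allows one to trade the Whittaker condition at $x$ for a condition at any other point of the curve. For sheaves, the two ways of imposing the condition produce categories that live on quite different spaces.

\medskip

The \emph{local} category $\Whit(\CY_n)$ consists of sheaves on $\CY_n=\fL(G)/K_n$ that are equivariant for $\fL(N)$ against a non-degenerate character. Here $K_n$ is the $n$-th congruence subgroup of the loop group at $x$.

\medskip

The \emph{global} category $\Whit(\CM_n)$ consists of sheaves on Drinfeld's compactification with poles and a structure of level $n$ at $x$,
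$$\CM_n=(\overline{\on{Bun}}_N)^{G\text{-level}_{n\cdot x}}_{\infty\cdot x},$$
that satisfy the analogous equivariance at the points of $X-x$.

\sssec{}

Gluing of bundles gives a map $\pi:\CY_n\to\CM_n$. The purpose of this paper is to give a short proof of the following theorem of D.~Gaitsgory, which is the main result of \cite{Ga1} (Theorem 5.5.2 there).

\begin{thm} \label{t:main}
For every reductive $G$ and every $n\geq 0$, the functor $\pi^!$ restricts to an equivalence
$$\Whit(\CM_n)\to\Whit(\CY_n).$$
\end{thm}

\sssec{}

Both spaces are stratified by coweights, and on a single stratum the comparison is easy. The difficulty lies in the morphisms between objects coming from different strata.

\medskip

In \cite[Sect. 6]{Ga1} this is handled by means of a third category, living over the Ran space. Its comparison with the global category rests on a contractibility theorem from \cite{Ga2}. Its comparison with the local category rests on a Ran version of S.~Raskin's theorem \cite{Ras} on the existence of $!$-averages. The extension to Gaiotto categories in \cite[Sect. 5]{TY} also goes through the Ran space.

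\medskip

The proof below uses neither the Ran space nor a contractibility theorem, and it involves no partially defined functors. Nothing is quoted from \cite{Ga1} or \cite{Ras} except definitions.

\ssec{How the proof works}

\sssec{}

The idea is to avoid comparing different strata at all. At an even level $m$, the stratum indexed by $-m\rho$ is minimal among those that carry Whittaker sheaves. On its closure there is nothing to glue, so $\pi^!$ is an equivalence there.

\medskip

We connect this stratum to level $n$ by a Hecke correspondence at $x$. One leg of the correspondence is smooth and the other is proper, so it defines a pair of adjoint functors, \emph{both} of which commute with $\pi^!$. A computation with the triangular decomposition of $K_m$ shows that, as $m$ and the correspondence vary, the images of the left adjoints generate the Whittaker categories of level $n$. The theorem follows.

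\sssec{}

Several ingredients are due to others, although we prove all that we use of them.

\medskip

Producing Whittaker sheaves from the minimal stratum by Hecke functors is, for $n=0$, the method of Frenkel, Gaitsgory and Vilonen \cite{FGV}. The use of congruence subgroups conjugated by $t^{-m\rho}$ goes back to Rodier \cite{Ro}, and was brought into geometry by Raskin \cite{Ras}. The local version of our proper leg is Raskin's compactified action map (see also \cite[Appendix A]{Ga1}), and Proposition~\ref{p:detect} is a variant of the generation argument in \cite[Sect. 2.5]{Ga1}. The approximation and stabilizer arguments of Sect.~\ref{s:compare} are adapted from \cite[Sect. 5.2]{Ga1} and \cite[Lemma 6.2.4]{FGV}.

\medskip

What we add is the observation that Raskin's compactification is the base change of a correspondence between \emph{global} stacks, and that this reduces the whole theorem to one stratum.

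\begin{rem}
According to the introduction of \cite{Ras}, a comparison with the category of \cite{FGV} already appears in earlier notes of Gaitsgory. We have not seen these notes.
\end{rem}

\ssec{Structure of the paper}

Sect.~\ref{s:prelim} contains the definitions. In Sect.~\ref{s:compare} we show that $\pi^!$ preserves the Whittaker condition and is conservative on Whittaker sheaves. Theorem~\ref{t:main} is proved in Sect.~\ref{s:proof}. Sect.~\ref{s:Kir} treats sheaf theories that have no Artin--Schreier sheaf.

\ssec{Conventions}

\sssec{}

The ground field $k$ is algebraically closed, and $X$ is smooth, connected and complete. We fix a square root $\omega^{1/2}$ of its canonical bundle.

\medskip

Until Sect.~\ref{s:Kir}, ``sheaves'' are D-modules if $\on{char}(k)=0$, and ind-constructible $\ell$-adic sheaves if $\on{char}(k)>0$. For a function $\phi$, we write $\CL_\phi$ for the corresponding exponential or Artin--Schreier local system. Our DG categories are presentable, and ``continuous'' means colimit-preserving.

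\sssec{}

We fix opposite Borel subgroups $B\supset N$ and $B^-$ of the connected reductive group $G$, and simple root subgroups $e_i:\BG_a\to N$, with roots $\check\alpha_i$. The coweight lattice is $\Lambda$, and $2\rho\in\Lambda$ is the sum of the positive coroots.

\medskip

For rational coweights, $\mu\leq\nu$ means that $\langle\nu-\mu,\cla\rangle\geq 0$ for all dominant weights $\cla$. Equivalently, $\nu-\mu$ is a non-negative rational combination of simple coroots. By positivity of the invariant form,
\begin{equation} \label{e:root}
\mu<0\ \Rightarrow\ \langle\mu,\check\alpha_i\rangle<0 \text{ for some } i.
\end{equation}

\section{Preliminaries} \label{s:prelim}

In this section we introduce the spaces involved, and put the definitions of the two Whittaker categories in a common form.

\ssec{Sheaves}

\sssec{}

A \emph{test scheme} is an affine scheme of finite type. For a prestack $\CX$ locally of finite type, $\Shv(\CX)$ is the limit, under $!$-pullbacks, of the categories $\Shv(S)$ for test schemes $S\to\CX$. We use the following standard properties (see \cite{GR,GL} for the formalism).

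\medskip

\noindent(S1) For a schematic map $b$ of finite type, the functor $b_*$ is continuous and satisfies base change against $!$-pullbacks. It is left adjoint to $b^!$ if $b$ is proper, and right adjoint to $b^*=b^![-2d]$ if $b$ is smooth of relative dimension $d$. In both cases the base change isomorphism is the map given by the adjunction.

\medskip

\noindent(S2) The $!$-pullback along a surjection of schemes of finite type is conservative. For an open embedding $j$, the functor $j_*$ is fully faithful, and its image consists of the objects whose $!$-pullback to the complement is zero.

\medskip

\noindent(S3) For the projection $p:\BA^d\times S\to S$, the functor $p^!$ is fully faithful. If $d=1$ and $c$ denotes the coordinate on $\BA^1$, then $p_*(p^!\CE\otimes\CL_{-c})=0$ for all $\CE$.

\medskip

The letters $p$ and $c$ keep this meaning throughout.

\sssec{} \label{sss:constant}

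Call $\CF\in\Shv(\BA^d\times S)$ \emph{constant} if it lies in the image of $p^!$, that is, if $p^*p_*\CF\to\CF$ is an isomorphism. By (S1) and (S2), this condition is preserved by colimits, and by $!$-pullback and $*$-pushforward in the variable $S$. It can be checked after a surjective base change $S'\to S$.

\ssec{The spaces}

\sssec{}

Let $\CP^0$ be the $G$-bundle induced from $\omega^{1/2}$ by $2\rho$, and let $N^\omega\subset G^\omega$ be the corresponding twists of $N\subset G$. As a scheme over $X$, the group $N^\omega$ is a product of line bundles, one for each positive root; a simple root contributes $\omega$. Every $N^\omega$-torsor on an affine scheme over $X$ is trivial.

\medskip

For $z\in X$ we form the loop groups $\fL_z(N)\subset\fL_z(G)$ and the arc groups $\fL^+_z(N)\subset\fL^+_z(G)$ of these twists. The sum of the residues of the simple root components is a character
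$$\chi_z:\fL_z(N)\to\BG_a,$$
which vanishes on $\fL^+_z(N)$. For a finite set of points $\uy$, we take the product of the groups and the sum of the characters.

\medskip

We identify $\fL_z(G)$ with $G(\!(t_z)\!)$ by choosing a trivialization of $\omega^{1/2}$ on the formal disc and a uniformizer $t_z$, scaled so that $\chi_z(e_i(c/t_z))=c$. For $z=x$ we drop the subscript. Let $K_m\subset\fL^+(G)$ be the subgroup of elements congruent to $1$ modulo $t^m$, and put $J_m=\fL^+(G)/K_m$.

\sssec{}

An $S$-point of Drinfeld's compactification $\CM_0$ is a $G$-bundle $\CP$ on $S\times X$, together with maps
$$\kappa^\cla:(\omega^{1/2})^{\langle 2\rho,\cla\rangle}\to V^\cla_\CP(\infty\cdot x)$$
that are non-zero on each geometric fiber over $S$ and satisfy the Pl\"ucker relations. Here $V^\cla$ runs through the Weyl modules. Over an open subset of $S\times(X-x)$ where no $\kappa^\cla$ vanishes, the pair $(\CP,\kappa)$ is the same thing as an $N^\omega$-torsor. The trivial torsor corresponds to $\CP^0$.

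\medskip

We call a point \emph{good at} $\uy\subset X-x$ if the $\kappa^\cla$ have no zeros on $S\times\uy$. We call it \emph{good} if they have no zeros on $S\times(X-x)$. Both conditions can be checked on the geometric points of $S$.

\sssec{} \label{sss:level}

We will need slightly more general level structures. Let $\CZ$ be an algebraic stack of finite type with a map to $\pt/J_m$. Let $\Gr=\fL(G)/\fL^+(G)$, and set
$$\CM_{m,\CZ}=\CM_0\underset{\pt/J_m}\times\CZ,\qquad \CY_{m,\CZ}=\Gr\underset{\pt/J_m}\times\CZ.$$
The maps to $\pt/J_m$ restrict a bundle to the divisor $m\cdot x$. Thus a point of $\CM_{m,\CZ}$ is a triple $(\CP,\kappa,\epsilon)$, where \emph{the datum $\epsilon$ refers only to $\CP|_{m\cdot x}$}. For $\CZ=\pt$ we obtain $\CM_m$ and $\CY_m=\fL(G)/K_m$.

\medskip

By the gluing theorem of \cite{BL}, a point of $\CY_{m,\CZ}$ is a good point of $\CM_{m,\CZ}$ together with a trivialization of its $N^\omega$-torsor on $S\times(X-x)$. The map $\pi$ forgets the trivialization.

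\medskip

For $\nu\in\Lambda$, let $\CM^{\leq\nu}_{m,\CZ}$ be the closed substack on which each $\kappa^\cla$ has a pole of order at most $\langle\nu,\cla\rangle$ at $x$. Its preimage $\CY^{\leq\nu}_{m,\CZ}$ is stable under $\fL(N)$.

\sssec{}

From now on, $\pi:\CY\to\CM$ stands for either of the maps
$$\CY_{m,\CZ}\to\CM_{m,\CZ},\qquad \CY^{\leq\nu}_{m,\CZ}\to\CM^{\leq\nu}_{m,\CZ}.$$

Let $N_{X-x}\subset\fL(N)$ be the group of sections of $N^\omega$ over $X-x$. It is an increasing union of affine spaces, and $\chi$ vanishes on it by the residue theorem. As $X-x$ is affine, every good point $S\to\CM$ with $S$ a test scheme lifts to $\CY$. Acting on a lift gives
\begin{equation} \label{e:torsor}
N_{X-x}\times S\simeq \CY\underset{\CM}\times S.
\end{equation}

\ssec{The Whittaker condition}

\sssec{}

Let $\CX$ be $\CY$ or $\CM$, and let $s:S\to\CX$ be a map from a test scheme. A \emph{motion} of $s$ is a pair
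$$f:\BA^d\times S\to\CX,\qquad \phi:\BA^d\times S\to\BG_a$$
of the following kind.

\medskip

\noindent--For $\CX=\CY$, we require that $f\simeq h\cdot s$ and $\phi=\chi(h)$ for some $h:\BA^d\times S\to\fL(N)$.

\medskip

\noindent--For $\CX=\CM$, we require that $s$ and $f$ be good at some non-empty finite set $\uy\subset X-x$, and that $\phi=\chi_\uy(\iota)$ for some isomorphism of triples $\iota:f\to s\circ p$ defined over $X-\uy$. We then speak of a \emph{$\uy$-motion}.

\medskip

In the second case $\iota$ is viewed as a point of $\fL_\uy(N)$ by trivializing both $N^\omega$-torsors on the discs around $\uy$. The value $\chi_\uy(\iota)$ does not depend on the trivializations.

\sssec{}

We define $\Whit(\CX)\subset\Shv(\CX)$ as the full subcategory of objects $\CF$ such that
\begin{equation} \label{e:Whit}
f^!\CF\otimes\CL_{-\phi} \text{ is constant for every motion } (f,\phi).
\end{equation}
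It is the common kernel of a set of continuous functors, so it is presentable and closed under colimits.

\sssec{}

For $\CY_n$ and $\CM_n$, this is a restatement of the definitions in \cite[Sects. 2.1, 4.5, 4.7]{Ga1}.

\medskip

Indeed, the local definition there asks for $(\fL(N),\chi)$-equivariance. The global one asks, for each $\uy$, for $(\fL_\uy(N),\chi_\uy)$-equivariance on the space of points $\tilde s$ that are good at $\uy$ and whose torsor is trivialized on the discs around $\uy$. The group acts on this space by regluing, which we write as a right action. The $\uy$-motions are exactly the pairs $(\tilde s\cdot h,\chi_\uy(h))$.

\medskip

In both cases the group is exhausted by pro-unipotent subgroups $N^\alpha$, and equivariance for $N^\alpha$ is imposed through its finite-dimensional quotients $U$. For such $U$ it means that $\on{act}^!\CF\otimes\CL_{-\chi}$ is constant along $U\simeq\BA^d$. This implies \eqref{e:Whit}, because any $h$ factors through some $N^\alpha$. For the converse, take $h$ to be a scheme-theoretic section of $N^\alpha\to U$.

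\sssec{} \label{sss:funct}

Let $b:\CX'\to\CX$ be a map between two local spaces or between two global ones. Suppose it is \emph{equivariant}. In the local case this means that it commutes with $\fL(N)$. In the global case it means that it leaves $(\CP,\kappa)|_{X-x}$ unchanged and commutes with regluing at every $\uy$.

\medskip

Then $b$ takes motions to motions, so $b^!$ preserves the Whittaker categories. If $b$ is schematic of finite type, so does $b_*$. Indeed, the base change of $b$ along a motion of $s$ is $\BA^d\times S'\to\BA^d\times S$, where $S'=S\times_\CX\CX'$. Over each affine open of $S'$, the map $\BA^d\times S'\to\CX'$ is a motion with the same $\phi$. It remains to apply (S1) and Sect.~\ref{sss:constant}.

\section{Comparing the two equivariance conditions} \label{s:compare}

In this section we describe $\Whit(\CM)$ in terms of $\pi^!$. The tools are approximation in $N$ and the residue theorem.

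\ssec{Approximation}

\sssec{} \label{sss:approx}

Let $\Sigma$ and $\uy$ be disjoint non-empty finite subsets of $X$. For a $k$-algebra $R$, let $\Gamma_{\Sigma,\uy}(R)$ be the group of sections of $N^\omega$ over $\on{Spec}(R)\times(X-\Sigma-\uy)$. Then
$$\Gamma_{\Sigma,\uy}(R)\ \text{ is dense in }\ \prod_{z\in\Sigma}N\bigl(R(\!(t_z)\!)\bigr)$$
for the $t_z$-adic topologies. Since $N^\omega$ is a product of line bundles, this is the Chinese remainder theorem on the affine curve $X-\uy$. The residue theorem gives
\begin{equation} \label{e:res}
\sum_{z\in\Sigma}\chi_z(\gamma)=\chi_\uy(\gamma^{-1}),\qquad\gamma\in\Gamma_{\Sigma,\uy}(R).
\end{equation}
The same statements hold over any algebraically closed extension of $k$.

\begin{lem} \label{l:motions}
For $s:S\to\CY$ and any $\uy$, the $\uy$-motions of $\pi\circ s$ are exactly the pairs $(\pi\circ f,\phi)$, where $(f,\phi)$ is a motion of $s$.
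\end{lem}

\begin{proof}
Write $\BA^d\times S=\on{Spec}(R)$. An element $\gamma\in\Gamma_{x,\uy}(R)$ defines a motion $(\gamma s,\chi(\gamma))$ of $s$. Its image under $\pi$ is a $\uy$-motion, with $\iota=\gamma^{-1}$, by \eqref{e:res}. It is enough to show that all motions on either side arise from such $\gamma$.

\medskip

On $\CY$ this follows by density, since elements of $N(R(\!(t)\!))$ close enough to $1$ fix $s$ and are killed by $\chi$.

\medskip

On $\CM$, the map underlying a $\uy$-motion of $\pi\circ s$ is good at $\uy$ and agrees with a good point away from $\uy$. So it is good, and has the form $\pi\circ f$. In the trivializations given by $f$ and $s$, the isomorphism $\iota^{-1}$ is an element $\gamma\in\Gamma_{x,\uy}(R)$ with $f\simeq\gamma s$.
\end{proof}

\ssec{Irrelevant points}

This subsection is the only place where the non-degeneracy of the character is used.

\sssec{} \label{sss:type}

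Let $(\CP,\kappa,\epsilon)$ be a point of $\CM$ over an algebraically closed field $k'\supset k$. Let $\Sigma\subset X(k')$ be the finite set consisting of $x$ and the zeros of $\kappa$. Trivialize the $N^\omega$-torsor on the affine curve $X_{k'}-\Sigma$. By the Iwasawa decomposition, $\CP$ is then glued from $\CP^0$ by elements
$$g_z=u_z\,t_z^{\mu_z},\qquad u_z\in N\bigl(k'(\!(t_z)\!)\bigr),\quad\mu_z\in\Lambda,\quad z\in\Sigma.$$
The order of the pole of $\kappa^\cla$ at $z$ is $\langle\mu_z,\cla\rangle$. In particular, $\mu_z<0$ for $z\in\Sigma-x$.

\medskip

Call the point \emph{irrelevant} if it is not good, or if $\mu_x<-m\rho$. Here $m$ is the integer entering the definition of $\CM$. A geometric point of $\CY$ is irrelevant if its image in $\CM$ is.

\begin{lem} \label{l:irrel}
Let $\CX$ be $\CY$ or $\CM$, and let $s:S\to\CX$ send all geometric points to irrelevant ones. Then $s^!\CF=0$ for every $\CF\in\Whit(\CX)$.
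\end{lem}

\begin{proof}
Suppose first that $(s\circ p,c)$ is a motion of $s$. Then $p^!s^!\CF\otimes\CL_{-c}$ is constant, and its direct image is zero by (S3). Hence $s^!\CF=0$. By (S2), it therefore suffices to produce such a motion on each member of a finite, jointly surjective family of test schemes $S'\to S$.

\medskip

Take $\CX=\CM$. Let $k'$ be the algebraic closure of the residue field at a generic point of $S$, and use the notation of Sect.~\ref{sss:type}. Put $m_x=m$, and $m_z=0$ for $z\neq x$. By assumption, $\mu_z+m_z\rho<0$ for some $z\in\Sigma$. By \eqref{e:root}, there is $i$ with $\langle\mu_z,\check\alpha_i\rangle\leq-m_z-1$. The element
$$h=u_z\,e_i(c/t_z)\,u_z^{-1}\in N\bigl(k'[c](\!(t_z)\!)\bigr)$$
satisfies $\chi_z(h)=c$, and
$$g_z^{-1}h\,g_z=e_i\bigl(c\,t_z^{-1-\langle\mu_z,\check\alpha_i\rangle}\bigr)$$
is regular and congruent to $1$ modulo $t_z^{m_z}$.

\medskip

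Choose $y\in X(k)$ outside $\Sigma$. Choose $\gamma\in\Gamma_{\Sigma,y}(k'[c])$ sufficiently close to $h$ at $z$, and to $1$ at the other points of $\Sigma$. Then $\gamma$ is an $\BA^1$-family of automorphisms of $(\CP,\kappa)$ over $X-y$. It is trivial on $m\cdot x$, so it preserves $\epsilon$. By \eqref{e:res}, $\chi_y(\gamma^{-1})=c$.

\medskip

These data are of finite presentation. So they give the required motion over $S'=\on{Spec}(R')$, for a large enough finitely generated $k$-subalgebra $R'\subset k'$. The image of $S'$ contains a non-empty open subset of $S$, and we conclude by Noetherian induction.

\medskip

Now take $\CX=\CY$, and apply the above to $\pi\circ s$. Over each $S'$, Lemma~\ref{l:motions} gives $h':\BA^1\times S'\to\fL(N)$ with $\chi(h')=c$ and $\pi(h's)\simeq\pi\circ s\circ p$. By \eqref{e:torsor}, we can multiply $h'$ by a point of $N_{X-x}$ to arrange that $h's\simeq s\circ p$. This does not change $\chi(h')$.
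\end{proof}

\begin{rem}
If $[G,G]$ is not simply connected, $\CM_0$ is sometimes replaced by a closed substack containing all good points; see \cite[Sect. 4.1]{Ga1}. By Lemma~\ref{l:irrel}, this has no effect on the Whittaker category.
\end{rem}

\ssec{A criterion for the global condition}

\sssec{}

Call $s:S\to\CM$ \emph{bad} if none of its geometric points is good.

\begin{prop} \label{p:crit} \hfill

\smallskip

\noindent{\em(a)} An object $\CF\in\Shv(\CM)$ lies in $\Whit(\CM)$ if and only if $\pi^!\CF\in\Whit(\CY)$ and $s^!\CF=0$ for all bad $s$.

\smallskip

\noindent{\em(b)} The functor $\pi^!:\Whit(\CM)\to\Whit(\CY)$ is conservative.
\end{prop}

\begin{proof}
The ``only if'' part of (a) follows from Lemmas~\ref{l:motions} and~\ref{l:irrel}.

\medskip

For any $s:S\to\CM$, the points of $S$ that are not good form the image of a closed subset of $S\times(X-x)$, hence a constructible set. So there is a surjection of test schemes $S_1\sqcup S_2\to S$ such that $s|_{S_1}$ is good and $s|_{S_2}$ is bad. Since $s|_{S_1}$ lifts to $\CY$, point (b) follows from (S2).

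\medskip

For the ``if'' part of (a), it suffices by Sect.~\ref{sss:constant} to check \eqref{e:Whit} for motions of $s|_{S_1}$ and of $s|_{S_2}$. For the former, apply Lemma~\ref{l:motions}. For the latter, $f$ is again bad, since a motion does not change the zeros of $\kappa$; thus $f^!\CF=0$.
\end{proof}

\section{The Hecke correspondence and the proof of the main theorem} \label{s:proof}

In this section we construct the correspondence, state two propositions about it, and deduce Theorem~\ref{t:main}. The propositions are proved in the last two subsections.

\ssec{The correspondence}

\sssec{}

Fix $n\geq 0$. The construction depends on a triple $\theta=(m,Z,r)$, where:
\begin{itemize}
\item $m$ is a positive even integer;
\item $Z\subset\CY_n$ is an $\fL^+(G)$-stable closed subscheme of finite type;
\item $r\geq m$ is an integer such that $K_r$ acts trivially on $Z$.
\end{itemize}
Such subschemes $Z$ exhaust $\CY_n$, and for given $m$ and $Z$ any large $r$ will do.

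\medskip

Put $\nu=-m\rho\in\Lambda$ and $\CZ=J_r\backslash Z$. The stack $\CZ$ maps to $\pt/J_r$, and hence also to $\pt/J_m$. So Sect.~\ref{sss:level} gives two global spaces
$$\CM'=\CM^{\leq\nu}_{r,\CZ}=(\CM_r^{\leq\nu}\times Z)/J_r,\qquad
\CM''=\CM^{\leq\nu}_{m,\CZ}=(\CM_m^{\leq\nu}\times Z)/J_r,$$
and their local counterparts $\CY'$ and $\CY''$. They fit into a diagram
\begin{equation} \label{e:corr}
\begin{CD}
\CY'' @<{q}<< \CY' @>{a}>> \CY_n\\
@V{\pi}VV @V{\pi}VV @VV{\pi}V\\
\CM'' @<{q}<< \CM' @>{a}>> \CM_n,
\end{CD}
\end{equation}
whose horizontal arrows we now describe.

\sssec{}

The maps $q$ lower the level from $r$ to $m$. After base change to $\CM_m^{\leq\nu}\times Z$, respectively $\CY_m^{\leq\nu}\times Z$, they become torsors for $K_m/K_r$. So they are affine and \emph{smooth}.

\medskip

The upper map $a$ is the action map $(g,z)\mapsto g\cdot z$. To define the lower one, note that a point of $\CM'$ consists of:
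\begin{itemize}
\item a point $(\CP',\kappa')$ of $\CM_0^{\leq\nu}$;
\item a $G$-bundle $\CP$ with a structure $\epsilon$ of level $n$ at $x$;
\item an isomorphism $\CP\simeq\CP'$ over $X-x$, such that the position of $(\CP,\epsilon)$ relative to $\CP'$ lies in $\fL^+(G)\backslash Z\subset\fL^+(G)\backslash\CY_n$.
\end{itemize}
The map $a$ sends this point to $(\CP,\kappa,\epsilon)$, where $\kappa$ is transported from $\kappa'$.

\medskip

The fiber of $a$ over an $S$-point $(\CP,\kappa,\epsilon)$ classifies the modifications $\CP'$ of $\CP$ at $x$ satisfying two closed conditions: the bound on the relative position, and the bound on the poles of $\kappa'$. It is thus a closed subscheme of finite type in the $\CP$-twisted affine Grassmannian over $S$. The latter is ind-projective, because $G$ is reductive. Hence $a$ is schematic and \emph{proper}.

\sssec{}

The lower arrows of \eqref{e:corr} involve only the disc at $x$, and do not change $(\CP,\kappa)|_{X-x}$. The upper row is obtained from the lower one by trivializing this restriction. Hence both squares are Cartesian, and all horizontal arrows are equivariant.

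\medskip

By Sect.~\ref{sss:funct} and (S1), we obtain adjoint pairs
$$L_\theta:\Whit(\CM'')\rightleftarrows\Whit(\CM_n):R_\theta,\qquad
L_\theta:\Whit(\CY'')\rightleftarrows\Whit(\CY_n):R_\theta,$$
given in both rows by
$$L_\theta=a_*\circ q^*,\qquad R_\theta=q_*\circ a^!.$$
Base change gives isomorphisms, compatible with the adjunctions,
\begin{equation} \label{e:bc}
L_\theta\circ\pi^!\simeq\pi^!\circ L_\theta,\qquad \pi^!\circ R_\theta\simeq R_\theta\circ\pi^!.
\end{equation}

\sssec{}

We will prove the following two statements.

\begin{prop} \label{p:bottom}
For every $\theta$, the functor $\pi^!:\Whit(\CM'')\to\Whit(\CY'')$ is an equivalence.
\end{prop}

\begin{prop} \label{p:detect}
If $\CG\in\Whit(\CY_n)$ is non-zero, then $R_\theta(\CG)\neq 0$ for some $\theta$.
\end{prop}

\ssec{Proof of Theorem~\ref{t:main}}

\sssec{}

By Proposition~\ref{p:crit}(a), we have a continuous functor $\pi^!:\Whit(\CM_n)\to\Whit(\CY_n)$.

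\medskip

The functors $R_\theta$ are jointly conservative on $\Whit(\CY_n)$ by Proposition~\ref{p:detect}. By \eqref{e:bc} and Proposition~\ref{p:crit}(b), they are also jointly conservative on $\Whit(\CM_n)$. So each of the two categories is generated under colimits by the images of the functors $L_\theta$.

\sssec{}

Let $\CE\in\Whit(\CM'')$ and $\CF\in\Whit(\CM_n)$. By adjunction and \eqref{e:bc}, the map
$$\CHom(L_\theta\CE,\CF)\to\CHom(\pi^!L_\theta\CE,\pi^!\CF)$$
identifies with
$$\CHom(\CE,R_\theta\CF)\to\CHom(\pi^!\CE,\pi^!R_\theta\CF).$$
The latter is an isomorphism by Proposition~\ref{p:bottom}. Since the objects $L_\theta\CE$ generate $\Whit(\CM_n)$ and $\pi^!$ is continuous, $\pi^!$ is fully faithful.

\medskip

Its image is therefore closed under colimits. By \eqref{e:bc} and Proposition~\ref{p:bottom}, the image contains $L_\theta(\Whit(\CY''))$ for every $\theta$. So it is all of $\Whit(\CY_n)$. \qed

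\ssec{Proof of Proposition~\ref{p:bottom}}

\sssec{}

Let $j:\CU\hookrightarrow\CM''$ be the open substack where the maps
$$\kappa^\cla:(\omega^{1/2})^{\langle 2\rho,\cla\rangle}\to V^\cla_\CP(\langle\nu,\cla\rangle\cdot x)$$
have no zeros on $X$. Let $j:\CV\hookrightarrow\CY''$ be its preimage.

\medskip

A geometric point outside $\CU$ either is not good or has $\mu_x<\nu=-m\rho$. Since $\CM''$ is of level $m$, such a point is irrelevant. By Lemma~\ref{l:irrel} and (S2), every Whittaker sheaf on $\CM''$ is the $*$-extension of its restriction to $\CU$, and likewise for $\CY''$ and $\CV$.

\sssec{} \label{sss:descend}

All points of $\CU$ are good. By \eqref{e:torsor}, the functor $\pi^!:\Shv(\CU)\to\Shv(\CV)$ is the limit, over test schemes $S\to\CU$, of the pullback functors
$$\Shv(S)\to\Shv(N_{X-x}\times S).$$
By (S3), each of these is fully faithful. Its image consists of the objects that are constant on all the $\BA^d\times S$ exhausting $N_{X-x}\times S$. Combined with the previous paragraph, this shows that $\pi^!$ is fully faithful on $\Whit(\CM'')$.

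\medskip

Let $\CG\in\Whit(\CY'')$. The above maps $\BA^d\times S\to\CV\subset\CY''$ are motions with $\phi=0$. Hence $\CG|_\CV\simeq\pi^!\CE$ for some $\CE\in\Shv(\CU)$. By base change,
$$\pi^!j_*\CE\simeq j_*(\CG|_\CV)\simeq\CG,$$
and $s^!j_*\CE=0$ for all bad $s$. So $j_*\CE\in\Whit(\CM'')$ by Proposition~\ref{p:crit}(a), and $\pi^!$ is essentially surjective. \qed

\ssec{Proof of Proposition~\ref{p:detect}}

\sssec{}

Choose a test scheme $s:S\to\CY_n$ with $s^!\CG\neq 0$. Choose a positive even $m$ such that $K_m$ fixes $s$, and put $\nu=-m\rho$. Then choose $Z$ through which $t^{-\nu}s$ factors, and finally choose $r$. Consider the point
$$s''=(t^\nu,\,t^{-\nu}s):S\to\CY_m^{\leq\nu}\times Z\to\CY''.$$

Identify $K_m/K_r$ with $\BA^d$ as a scheme, and lift it to a map $\sigma:\BA^d\to K_m$ with $\sigma(0)=1$. The fiber of $q$ over $s''$ is $\BA^d\times S$, mapping to $\CY'$ by $(t^\nu\sigma,\,t^{-\nu}s)$. By base change,
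$$(s'')^!R_\theta(\CG)\simeq p_*f^!\CG,\qquad\text{where } f=t^\nu\sigma t^{-\nu}\cdot s:\BA^d\times S\to\CY_n.$$

\sssec{} \label{sss:factor}

Since $m\geq 1$ and $N\cdot B^-$ is open in $G$, we can write
$$\sigma=\sigma_+\sigma_-,\qquad\sigma_+:\BA^d\to K_m\cap\fL(N),\quad\sigma_-:\BA^d\to K_m\cap\fL(B^-).$$

As $\nu$ is anti-dominant, $t^\nu\sigma_-t^{-\nu}$ takes values in $K_m$, and so fixes $s$. Thus $f=h\cdot s$, where $h=t^\nu\sigma_+t^{-\nu}$ takes values in $\fL(N)$.

\medskip

The simple root components of $\sigma_+$ are divisible by $t^m$, and conjugation by $t^\nu$ multiplies them by $t^{-m}$. Hence $\chi(h)=0$, and $(f,0)$ is a motion of $s$.

\medskip

It follows that $f^!\CG$ is constant. Restricting to $0\in\BA^d$, we find that $f^!\CG\simeq p^!s^!\CG$. Therefore
$$(s'')^!R_\theta(\CG)\simeq p_*p^!s^!\CG\simeq s^!\CG[2d]\neq 0.$$
This proves the proposition, and completes the proof of Theorem~\ref{t:main}. \qed

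\section{Sheaf theories without an Artin--Schreier sheaf} \label{s:Kir}

For constructible sheaves in characteristic zero, \cite[Sect. 1.6]{Ga1} replaces the Whittaker category by its Kirillov model. In this section we check that the proof covers that case as well.

\ssec{The Kirillov model}

\sssec{}

We now also allow ind-constructible $\ell$-adic or Betti sheaves in characteristic zero. Properties (S1), (S2) and the first assertion of (S3) still hold. Define $\Whit'(\CX)\subset\Shv(\CX)$ by the following two conditions in place of \eqref{e:Whit}.

\medskip

\noindent(K1) For every motion $(f,0)$, the object $f^!\CF$ is constant.

\smallskip

\noindent(K2) For every motion $(f,c)$ with $d=1$, we have $p_*f^!\CF=0$.

\medskip

Condition (K1) is equivariance for the kernel of the character. Given (K1), condition (K2) says that the $*$-average over the residual $\BG_a$ vanishes.

\medskip

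The group $\BG_m$ acts on $G$ by conjugation, through the coweight $\rho$ of the adjoint group. So it acts on $\CY_n$ and $\CM_n$, compatibly with $\pi$, and rescales the characters. The Kirillov models are the categories $\Whit'(\CY_n)^{\BG_m}$ and $\Whit'(\CM_n)^{\BG_m}$.

\begin{thm}
The functor $\pi^!$ restricts to an equivalence $\Whit'(\CM_n)\to\Whit'(\CY_n)$. Hence it induces an equivalence of Kirillov models.
\end{thm}

\begin{proof}
Conditions (K1) and (K2) depend only on the pair $(f^!\CF,\phi)$, and have the stability properties listed in Sect.~\ref{sss:constant}. Apart from these properties, we used \eqref{e:Whit} three times.

\medskip

In Sects.~\ref{sss:descend} and~\ref{sss:factor} it was applied to motions with $\phi=0$, where it coincides with (K1). In Lemma~\ref{l:irrel} it was applied to the motion $(s\circ p,c)$, in order to conclude that $s^!\CF=0$. For this motion, (K2) gives $s^!\CF[2]\simeq p_*p^!s^!\CF=0$. So the proof of Theorem~\ref{t:main} applies to $\Whit'$.

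\medskip

The resulting equivalence is $\BG_m$-equivariant because $\pi$ is, and the second assertion follows by taking invariants.
\end{proof}

\end{document}
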